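# On the typical length of confidence intervals after the Lasso, and a fourth-root law for randomized selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals that are valid conditional on the model and signs selected by the Lasso can be long, and the usual remedy is to withhold some information from the selection step. We determine how long such intervals have to be. For every design, every mean vector and every amount of randomization up to one half of the information, including none, we identify the shortest attainable length. The constants depend only on probability levels and on the condition number of the selected regressors. The lower bound applies to all conditionally valid intervals. It is attained by a new interval that has exact coverage and requires only univariate integration. With $p$ regressors and a fraction $\pi$ of the information withheld, this interval typically exceeds the standard interval by a factor of order at most $(\log(2p)/\pi)^{1/4}$. The previously known bound, which is the factor for data splitting, is $\pi^{-1/2}$. Without randomization, the polyhedral interval has optimal order. In a Gaussian design with $n$ observations and many weak effects, however, that order is $1+p/\sqrt n$, even for a very strong coefficient. In the same design with $p=o(n)$, a vanishing amount of randomization gives exact conditional coverage at asymptotically standard length.

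## 1 Introduction

The polyhedral method of Lee et al. (2016) gives confidence intervals with exact coverage conditional on the model $\hat m$ and the signs $\hat s$ selected by the Lasso, or conditional on $\hat m$ alone. Kivaranovic and Leeb (2021) showed that the first interval always has infinite expected length, and that the second one often has. They noted that an infinite mean is compatible with being short most of the time. They also suggested that length is the price of the method's computational simplicity, and that more expensive methods might avoid it. Later, Kivaranovic and Leeb (2024) showed that adding noise before selection leads to intervals that are never longer than those from data splitting.

These results concern rare events and worst cases. They leave open how long the intervals typically are, whether another method could do better, and how much randomization is needed. We answer these three questions for inference conditional on $\hat m$ and $\hat s$.

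### 1.1 Overview of findings

The response is Gaussian with known variance. The Lasso is applied after adding Gaussian noise whose standard deviation is $\tau\in[0,1]$ times that of the response. This withholds the fraction $\pi=\tau^2/(1+\tau^2)$ of the information. Lengths are measured in standard errors of the least squares estimator of the target.

Our main result is that the shortest attainable length is of order $1+\Lambda$, where

$$
\Lambda=\min_{I\subseteq m}\left\{\sum_{i\in I}\bar\rho_i|v_i|+\Big(\frac1\tau\sum_{i\in m\setminus I}\bar\rho_i v_i^2\Big)^{1/2}\right\},\qquad \bar\rho_i=\min\{\rho_i,1/\tau\}. \tag{1}
$$

Here $m$ is the selected model, $\rho_i$ is the selection bias of the standardized score of regressor $i$, and $v_i$ is the weight of that score in the least squares estimator of the target. For $\tau=0$ we set $\Lambda=\sum_i\rho_i|v_i|$. Theorem 2 shows that an explicit interval attains this order. Theorem 3 shows that no conditionally valid interval improves on it. Both statements hold in finite samples and at each mean vector, with constants free of the dimension.

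Three consequences follow for well-conditioned selected regressors.

First, randomization is far more effective than the known bound suggests. The new interval has length of order at most $(\log 2p)^{1/4}\tau^{-1/2}$ with high probability, whereas data splitting gives $\tau^{-1}$ (Corollary 4).

Second, without randomization, long intervals are the rule in high dimensions. In the Gaussian design of Section 4, every interval that is valid given model and signs has length of order at least $p/\sqrt n$. The polyhedral interval that conditions on the model alone is shorter by at most a logarithmic factor.

Third, a very small amount of randomization can remove this cost entirely. For $p=n^{3/4}$ in that design, the polyhedral intervals have length of order $n^{1/4}$. With $\tau=n^{-1/8}$, data splitting and the interval of Kivaranovic and Leeb (2024) have length of order $n^{1/8}$. With the same $\tau$, the length of the new interval converges to that of the standard interval, which ignores selection.

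Section 2 constructs the interval, Section 3 states the general results, and Section 4 treats Gaussian regressors. Section 5 discusses implications and limitations. The proofs are in the appendix.

### 1.2 Context and related results

Data carving and selection with a randomized response are due to Fithian et al. (2017) and Tian and Taylor (2018). The corresponding form of data splitting is studied by Rasines and Young (2023) and Leiner et al. (2025). Neufeld et al. (2026) review the field.

Integrating out all the randomization leads to a multivariate integral, which has been handled by approximation (Panigrahi and Taylor, 2023) and by sampling (Liu, 2023). Kivaranovic and Leeb (2024) and Panigrahi et al. (2024) obtain exact pivots by conditioning on more, which leaves a bivariate truncated normal distribution. Our construction is closest to these two. The difference is that one independent noise component is left unconditioned for each selected regressor. The underlying split of a covariance matrix is like the one used for equicorrelated knockoffs (Barber and Candès, 2015).

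Liu et al. (2018) observed that conditioning on the Lasso model causes severe truncation already in moderate dimensions. Theorem 5 proves and quantifies this. For inference on a winner, Hoff and Tokdar (2025) and Qu et al. (2026) give lower bounds on expected length for classes of procedures. We are not aware of earlier matching bounds for the Lasso in terms of dimension and randomization.

Our lower bound follows the classical principle that an interval must cover parameters that cannot be told apart; see, for example, Low (1997). The work lies in constructing the mixture of such parameters. We also use a special case of a variance inequality of Ascolani et al. (2024), for which we include a short proof based on the decomposition of Bauerschmidt and Bodineau (2019).

## 2 Assumptions and confidence intervals

Let $Y\sim N(\mu,\sigma^2I_n)$ with unknown $\mu$ and known $\sigma^2$. We take $\sigma=1$. Let $X=(x_1,\dots,x_p)$ be a fixed matrix with columns in general position, where $p>n$ is allowed. Let $\omega\sim N(0,\tau^2I_n)$ be independent of $Y$, with $0\le\tau\le1$, and put $Y^*=Y+\omega$. For fixed $\lambda>0$, the Lasso estimator $\hat\beta$ minimizes

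$$
\tfrac12\|Y^*-Xb\|^2+\lambda\|b\|_1 .
$$

It is unique, and the selected columns are linearly independent (Tibshirani, 2013). Its support is $\hat m$, and the signs of its non-zero entries form $\hat s$.

Fix $m\ne\emptyset$ and $s$ such that $\mathcal E=\{\hat m=m,\hat s=s\}$ has positive probability. We write $P_\mu$ and $E_\mu$ for probability and expectation **conditional on $\mathcal E$**, and $\mathbb P$ and $\mathbb E$ for their unconditional versions.

Let $\tilde X$ have columns $\tilde x_i=s_ix_i/\|x_i\|$, $i\in m$. Put $G=\tilde X'\tilde X$, and let $\kappa$ be its condition number. Since $G$ has unit diagonal, its eigenvalues lie in $[1/\kappa,\kappa]$.

The target is $\theta=\eta'\mu$ for a unit vector $\eta$ in the span of $X_m$. Every non-trivial linear contrast of $\beta^m=(X_m'X_m)^{-1}X_m'\mu$ is a multiple of such a target. Put

$$
W=\eta'Y,\qquad v=G^{-1}\tilde X'\eta .
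$$

Then $\eta=\tilde Xv$ and $\|v\|^2\le\kappa$. If the target is the coefficient of $x_j$, then $|v_i|$ is, up to a factor between $1$ and $\sqrt\kappa$, the absolute partial correlation of $x_i$ and $x_j$ within $m$.

With $z=\Phi^{-1}(1-\alpha/2)$, the standard interval $W\pm z$ has length $2z$. For $\tau>0$, data splitting uses $Y-\omega/\tau^2$, which is independent of $Y^*$, and gives length $2z\sqrt{1+\tau^{-2}}$.

Let $\iota=(\|x_i\|^{-1})_{i\in m}$ and $B=G^{-1}(\tilde X'Y^*-\lambda\iota)$. Lee et al. (2016) show that, up to a null set,

$$
\mathcal E=\{B_i>0\text{ for all }i\in m\}\cap\mathcal E_0, \tag{2}
$$

where $\mathcal E_0$ consists of linear constraints on the projection of $Y^*$ onto the orthogonal complement of $X_m$. On $\mathcal E$, we have $B_i=\|x_i\|\,|\hat\beta_i|$.

We now define the interval. Let $\|G\|$ be the largest eigenvalue of $G$ and $\varsigma=\tau/\sqrt{\|G\|}$. Draw an independent $\zeta\sim N(0,I_{|m|})$, and compute

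$$
\xi=\frac{\tilde X'\omega}{\|G\|}+\varsigma\Big(I-\frac{G}{\|G\|}\Big)^{1/2}\zeta,\qquad R=B-\xi-vW .
$$

For $\vartheta\in\mathbb R$, let $f_\vartheta$ be the density

$$
f_\vartheta(w)\ \propto\ \phi(w-\vartheta)\prod_{i\in m}\Phi\Big(\frac{R_i+v_iw}{\varsigma}\Big), \tag{3}
$$

and let $F_\vartheta$ be its c.d.f. For $\tau=0$, the $i$-th factor is the indicator of $R_i+v_iw>0$. These densities form an exponential family, so $F_\vartheta(W)$ decreases continuously and strictly from $1$ to $0$ as $\vartheta$ increases. Define $L$ and $U$ by

$$
F_L(W)=1-\alpha/2,\qquad F_U(W)=\alpha/2 .
$$

For $\tau=0$, the interval $[L,U]$ is the polyhedral interval conditional on model and signs.

**Proposition 1 (Coverage and worst-case length).** *Under $P_\mu$, the conditional density of $W$ given $R$ is $f_\theta$. Hence $P_\mu(\theta\in[L,U])=1-\alpha$ for all $\mu$. If $\tau>0$, then $U-L\le 2z\sqrt{1+\kappa/\tau^2}$.*

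## 3 Analytical results

Define the selection biases

$$
\rho_i=E_\mu[\tilde x_i'(Y-\mu)],\qquad i\in m,
$$

and define $\Lambda$ by (1). Lemma A.1 shows that $\rho_i$ is also the conditional density of $B_i$ at zero, so $\rho_i>0$. The bias of $W$ is $\sum_i\rho_iv_i$. For $\tau=0$, the quantity $\Lambda$ is this sum with all cancellation removed.

Let $\Lambda_+$ and $\Lambda_-$ be defined like $\Lambda$, with the positive and the negative part of $v$ in place of $v$. Directly from (1),

$$
\Lambda\le\Lambda_++\Lambda_-,\qquad \Lambda\le\sum_i\rho_i|v_i|,\qquad \Lambda^2\le\frac1\tau\sum_i\rho_iv_i^2 . \tag{4}
$$

### 3.1 Length of the proposed interval

**Theorem 2 (The interval $[L,U]$).**

*(i) For $\epsilon\in(0,1)$ there is a constant $C$, depending only on $\alpha$ and $\epsilon$, such that*

$$
P_\mu\big(U-L\le C\kappa(1+\Lambda)\big)\ge1-\epsilon .
$$

*(ii) If $\tau>0$, then $E_\mu[U-L]\le C\kappa(1+\Lambda)\log^2(2/\tau)$, where $C$ depends only on $\alpha$.*

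*(iii) Along any sequence of problems with bounded $\kappa$, $\tau\to0$ and $\Lambda\to0$, the length $U-L$ converges to $2z$ in conditional probability.*

The square root in (1) has a simple explanation. The $i$-th factor in (3) matters only if $B_i$ is within about $\tau$ of zero, which has probability about $\tau\rho_i$. In that case it adds about $v_i^2/\tau^2$ to the curvature of $-\log f_\theta$. The expected added curvature is therefore about $\sum_i\rho_iv_i^2/\tau$. Data splitting pays as if every selected coefficient were close to zero.

**Remark 1.** Part (i) also holds for the equal-tailed interval that conditions only on $\mathcal E$ and $(I_n-\eta\eta')Y$ and integrates out all randomization. Its reference density is a mixture of the densities (3), and the proof of (i) uses only a bound on the expected maximum of the reference density.

### 3.2 A lower bound for all intervals

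**Theorem 3 (Arbitrary conditionally valid intervals).** *Let $[L',U']$ be any interval computed from $Y$, $\omega$ and independent random numbers. Suppose that*

$$
P_\nu(\eta'\nu\in[L',U'])\ge1-\alpha\qquad\text{for all }\nu\in\mu+\operatorname{span}(X_m).
$$

*Let $\epsilon\in(0,1)$ and $c=2^{-13}\epsilon^4\kappa^{-3/2}$. Then each of the events*

$$
\{L'\le\theta-c(1+\Lambda_+)\}\qquad\text{and}\qquad\{U'\ge\theta+c(1+\Lambda_-)\}
$$

*has $P_\mu$-probability at least $1-\alpha-\epsilon$. Consequently,*

$$
P_\mu\big(U'-L'\ge c(1+\Lambda/2)\big)\ge1-2\alpha-\epsilon .
$$

For $\alpha<1/4$, Theorems 2 and 3 show that the smallest attainable conditional median length at $\mu$ is of order $1+\Lambda$. A single interval, which does not use $\mu$, attains this order at every $\mu$.

The competing interval may be conservative and need not condition on any nuisance statistic. If $\mu\in\operatorname{span}(X_m)$, it even needs to be valid only when the selected model is correct.

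The reason for the bound is that a small Lasso coefficient can come from a weak effect, or from a large effect of the opposite sign whose selection was a rare accident. Conditioning removes the evidence against the accident. Among many small coefficients, a few of the second kind cannot be detected, and yet they move the target a long way.

### 3.3 The fourth-root law

**Corollary 4 (A bound that is uniform in the mean).** *Let $\tau>0$ and $\kappa_0\ge1$, and let $\eta$ be chosen as any function of $(\hat m,\hat s)$. Let $\mathcal K$ be the event that $\hat m\neq\emptyset$ and $\kappa\le\kappa_0$. For $\epsilon\in(0,1)$ there is a constant $C=C(\alpha,\epsilon,\kappa_0)$ such that, for all $X$, $\mu$ and $\lambda$,*

$$
\mathbb P\Big(\mathcal K\cap\big\{U-L>C(\log 2p)^{1/4}\tau^{-1/2}\big\}\Big)\le\epsilon .
$$

*For $p\to\infty$ and $p^{-1/3}\le\tau\le(\log p)^{-1/2}$, no interval that is valid conditional on model and signs has a smaller order uniformly in $X$, $\mu$, $\lambda$ and $\eta$, provided that $\alpha<1/2$.*

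Since $\tau^2$ is within a factor two of $\pi$, this is the rate stated in the abstract. It holds for arbitrary $n$ and for arbitrarily large selected models.

## 4 Results for Gaussian regressors

Let the entries of $X$ be independent $N(0,1/n)$, with $p\to\infty$ and $p\le n/2$. Let $\lambda$ be fixed, and let $\tau\in[0,1]$ depend on $n$. Take $\mu=X\beta$ with non-random $\beta$, where $\beta_1\to\infty$ and $|\beta_i|\le1$ for at least half of the indices. Thus there is a strong effect among many weak or null ones.

The target is the coefficient $\beta_1^{\hat m}$ of $x_1$, standardized as in Section 2. Intervals are computed given $X$, and the probabilities below also average over $X$. Put

$$
r_n=\min\Big\{\frac p{\sqrt n},\ \sqrt{\frac p{n\tau}}\Big\},
$$

with $r_n=p/\sqrt n$ for $\tau=0$.

**Theorem 5 (Gaussian regressors).** *With probability tending to one, $1\in\hat m$ and $\kappa$ is bounded by a constant. Moreover, $\beta_1^{\hat m}=\beta_1+O_P(1)$, and the following hold.*

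*(i) $\Lambda=O_P(r_n)+o_P(1)$. For some $c>0$, both $\Lambda_+$ and $\Lambda_-$ exceed $c\,r_n$ with probability tending to one.*

*(ii) Suppose that $\tau p/\sqrt n\to\infty$. Consider the interval of Kivaranovic and Leeb (2024), which conditions on $\mathcal E$ and $(I_n-\eta\eta')Y^*$. Its length divided by that of the data splitting interval converges to one in probability.*

*(iii) Suppose that $\tau=0$ and $p/\sqrt n\to\infty$, and let $h_n=o(\min\{p/\sqrt n,\sqrt{n/\log p}\})$ be positive. The polyhedral interval that conditions on the model but not on the signs contains $[\theta-h_n,\theta+h_n]$ with probability tending to $1-\alpha$.*

Together with Theorems 2 and 3, this gives the following comparison.

| Interval | Order of typical length |
|---|---|
| Polyhedral given model and signs; optimal for $\tau=0$ | $1+p/\sqrt n$ |
| Polyhedral given the model only, for $p\gg\sqrt n$ | at least $\min\{p/\sqrt n,\sqrt{n/\log p}\}$ |
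| Data splitting | $1/\tau$ |
| Kivaranovic and Leeb (2024), for $\tau\gg\sqrt n/p$ | $1/\tau$ |
| $[L,U]$; optimal for every $\tau$ | $1+r_n$ |

Without randomization, inference given model and signs breaks down when $p$ passes $\sqrt n$. If $\beta_1=o(p/\sqrt n)$, Theorem 3 shows that the lower endpoint of any such interval is positive with asymptotic probability at most $\alpha$. This happens although $\beta_1\to\infty$.

On the other hand, if $p/n\ll\tau\ll1$, then $U-L\to2z$ in probability by Theorem 2(iii). Exact conditional coverage then costs asymptotically nothing in length, while the withheld fraction of the information tends to zero.

## 5 Discussion

Conditional on model and signs, and without randomization, the typical length of the polyhedral interval is not a price of computational simplicity. No amount of computation reduces it by more than a constant factor, even if the selected model is assumed correct.

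With randomization, the choice of what to condition on matters a great deal. In the setting of Theorem 5(ii), the bivariate reduction gains asymptotically nothing over data splitting. The univariate integral (3) attains the optimal order. Randomization should therefore be most useful in small amounts, combined with a pivot that retains the information left in the selection data.

The results have limitations. The constants are not optimized, and the upper and lower bounds separate when $\kappa$ is large. We have assumed Gaussian errors, known variance and a fixed penalty. The interval $[L,U]$ depends on the auxiliary draw $\zeta$, which can be avoided at higher computational cost; see Remark 1. Finally, the upper bounds also yield coverage conditional on the model alone, but Theorem 3 requires coverage conditional on the signs as well. For the weaker requirement, we have proved a lower bound only for the polyhedral interval.

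## Appendix A Auxiliary results

We use the following form of the inequality of Brascamp and Lieb (1976). If a density on a convex set equals $e^{-V}$ with $\nabla^2V\succeq cI$ and $c>0$, then $\operatorname{Var}(h)\le c^{-1}E\|\nabla h\|^2$. In particular, a density proportional to $\phi$ times a log-concave function has variance at most one. The same holds for its exponential tilts, so its centered moment generating function is at most $e^{t^2/2}$.

Put $\chi=\phi/\Phi$, and let $Z$ be $N(a,1)$ conditioned on $(0,\infty)$. Its density at zero is $\chi(a)$, its mean is $a+\chi(a)$, and its variance is $1+\chi'(a)$. Hence $\chi(a)>-a$ and $0<-\chi'(a)=\chi(a)(a+\chi(a))<1$. Direct integration gives

$$
Ee^{-tZ}=\chi(a)/\chi(a-t). \tag{5}
$$

The continuous function $\chi(a-1)(a+\chi(a))$ tends to $1$ as $a\to-\infty$ and to $0$ as $a\to\infty$, so it is bounded. Thus, for a universal constant $C$,

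$$
-\chi'(a)\le C\,Ee^{-Z}. \tag{6}
$$

By (2), the law of $B$ under $P_\mu$ is a normal law with covariance $(1+\tau^2)G^{-1}$, conditioned on the positive orthant.

**Lemma A.1.** *Under $P_\mu$, the density of $B_i$ at $0+$ is $\rho_i$. For $t>0$,*

$$
P_\mu(B_i>t)\le e^{-\rho_it},\qquad \frac{\rho_i}{\rho_i+t}\le E_\mu e^{-tB_i}\le\frac{2\rho_i+4\phi(t/2)}t .
$$

*Proof.* The logarithmic derivative of the joint density of $B$ in coordinate $i$, evaluated at $B$, is $-\tilde x_i'(Y^*-\mu)/(1+\tau^2)$. Integrating the derivative over the orthant shows that the density of $B_i$ at $0+$ is $E_\mu[\tilde x_i'(Y^*-\mu)]/(1+\tau^2)$. This equals $\rho_i$, because $\mathbb E[Y-\mu\mid Y^*]=(Y^*-\mu)/(1+\tau^2)$.

Marginals of log-concave densities are log-concave. The hazard rate of $B_i$ is therefore non-decreasing, and hence at least $\rho_i$. So $B_i$ is stochastically smaller than an exponential variable with rate $\rho_i$. This gives the first two inequalities.

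Put $\sigma_*=\sqrt{1+\tau^2}$ and $u=t\sigma_*$. Given the other coordinates, $B_i/\sigma_*$ is distributed like $Z$ for some random $a$. By Fatou's lemma, $E_\mu\chi(a)/\sigma_*\le\rho_i$. If $a\le u/2$, then (5) and $\chi(a-u)\ge u/2$ give $Ee^{-uZ}\le2\chi(a)/u$. If $a>u/2$, monotonicity in $a$ gives

$$
Ee^{-uZ}\le2\chi(u/2)/u\le4\phi(t/2)/t .
$$

Adding the two bounds and averaging over $a$ completes the proof. ∎

**Lemma A.2.** *Let $S$ be a Gaussian vector whose covariance has condition number $\kappa$, conditioned on a product of intervals. For measurable functions $h_i$ of at most exponential growth,*

$$
\operatorname{Var}\Big(\sum_ih_i(S_i)\Big)\le\kappa\sum_i\operatorname{Var}h_i(S_i).
$$

*Proof.* Rescale $S$ so that the precision matrix $H$ of the underlying Gaussian satisfies $H\prec I$. Let $\delta$ be its smallest eigenvalue, and put $K=I-H$. Given $S$, draw $\varphi\sim N(KS,K)$. For some vector $b$, the joint density is proportional to

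$$
\exp\big(-\|S\|^2/2+(b+\varphi)'S-\varphi'K^{-1}\varphi/2\big)
$$

on the product set. Given $\varphi$, the $S_i$ are thus independent truncated normals with variances at most one. The negative log-density of $\varphi$ has Hessian

$$
K^{-1}-\operatorname{diag}\big(\operatorname{Var}(S_i\mid\varphi)\big)\succeq\frac{\delta}{1-\delta}I .
$$

The function $E[h_i(S_i)\mid\varphi]$ depends only on $\varphi_i$. Its derivative is $\operatorname{Cov}(h_i(S_i),S_i\mid\varphi)$, whose square is at most $\operatorname{Var}(h_i(S_i)\mid\varphi)$. The law of total variance and the Brascamp–Lieb inequality give

$$
\operatorname{Var}\Big(\sum_ih_i(S_i)\Big)\le\Big(1+\frac{1-\delta}\delta\Big)\sum_iE\operatorname{Var}(h_i(S_i)\mid\varphi)\le\frac1\delta\sum_i\operatorname{Var}h_i(S_i).
$$

The rescaling can make $1/\delta$ arbitrarily close to $\kappa$. ∎

**Lemma A.3.** *Let $f$ be a density on an interval $(w_-,w_+)$, proportional to $\phi(w-\theta)e^{\ell_1(w)+\ell_2(w)}$ with smooth concave $\ell_1$ and $\ell_2$. Let $F$ be its c.d.f. and $\bar f=\sup f$. Put*

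$$
A=-\int\ell_1''f,\qquad H=\int|\ell_2'|f+f(w_-)+f(w_+),
$$

*where the boundary values are limits. Then $\bar f\le\sqrt{1+A}+H$. Moreover, for some $\theta'$,*

$$
\sup_w|F(w)-\Phi(w-\theta')|\le6A+H .
$$

*Proof.* By log-concavity, $f/F$ decreases and $f/(1-F)$ increases. Comparing with the mode gives $f\ge\bar f\min\{F,1-F\}$. If $w_0$ is the median and $u$ is smooth, it follows that

$$
\int|u-u(w_0)|f\le\int|u'|\min\{F,1-F\}\le\frac1{\bar f}\int|u'|f . \tag{7}
$$

Extend $f$ by zero. Its derivative $f'$, as a signed measure, has total mass zero and total variation $2\bar f$. It equals $uf$, with $u(w)=\theta-w+\ell_1'(w)$, plus a measure of total variation at most $H$. By (7), the measure $f'-u(w_0)f$ has total variation at most $(1+A)/\bar f+H$. Its total mass is $-u(w_0)$, so $|u(w_0)|$ obeys the same bound. Therefore $\bar f\le(1+A)/\bar f+H$, which implies the first claim.

Since $f$ has variance at most one, Chebyshev's inequality gives $\bar f\ge3/16$. Take $\theta'=\theta+\ell_1'(w_0)$. By (7) with $u=\ell_1'$, the measure $f'+(w-\theta')f$ has total variation at most $6A+H$. For each $x$, Stein's equation

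$$
h'(w)-(w-\theta')h(w)=1\{w\le x\}-\Phi(x-\theta')
$$

has a solution with $|h|\le1$ (Chen et al., 2011, Lemma 2.3). Integrating it against $f$, and then by parts, proves the second claim. ∎

## Appendix B Proof of Proposition 1

Unconditionally, $\xi\sim N(0,\varsigma^2I)$, and its covariance with $G^{-1}\tilde X'\omega$ is also $\varsigma^2I$. Hence $\xi$ is independent of $G^{-1}\tilde X'\omega-\xi$. Since

$$
R=G^{-1}\tilde X'(I_n-\eta\eta')Y-\lambda G^{-1}\iota+(G^{-1}\tilde X'\omega-\xi),
$$

the variables $W$, $R$ and $\xi$ are independent. They are also jointly independent of $\mathcal E_0$. As $B=R+vW+\xi$, the probability of $\mathcal E$ given $(W,R)$ is proportional to the product in (3). This proves the claims about the density and the coverage.

Let $\tau>0$ and $A_0=1+\kappa/\tau^2$. Since $|\chi'|<1$, we have

$$
-(\log f_\vartheta)''\le1+\|v\|^2/\varsigma^2\le A_0 .
$$

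Let $h$ be the normal density with variance $1/A_0$ and mass $1-\alpha/2$ to the left of $W$. Then $f_L/h$ is log-convex, so $\{f_L\le h\}$ is an interval. The difference $f_L-h$ integrates to zero on each side of $W$, so this interval reaches both sides.

The sign pattern of $f_L-h$ is therefore $(+,-)$ to the left of $W$ and $(-,+)$ to the right. For $t>0$, the integral of $e^{tw}(f_L-h)$ is consequently non-positive on the left and non-negative on the right. Hence $F_{L+t}(W)$ is at most the corresponding value for the tilted normal density, which is $\Phi(z-t/\sqrt{A_0})$. Taking $t=2z\sqrt{A_0}$ gives $U\le L+2z\sqrt{A_0}$. ∎

## Appendix C Proof of Theorem 2

We apply Lemma A.3 to $f_\theta$, given $R$. We first show that, with a universal constant $C$,

$$
E_\mu H\le\Lambda,\qquad E_\mu A\le C\kappa^2(\Lambda^2+\tau). \tag{8}
$$

If $\tau=0$, take $\ell_1=\ell_2=0$. We have $W-w_-=\min_{v_i>0}B_i/v_i$. A union bound and Fatou's lemma give

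$$
E_\mu f_\theta(w_-)\le\liminf_{t\downarrow0}\frac{P_\mu(W-w_-<t)}t\le\sum_{v_i>0}\rho_iv_i .
$$

The other endpoint is treated in the same way, and (8) follows.

If $\tau>0$, take a minimizing set $I$ in (1). Removing an index with $\rho_i>1/\tau$ from $I$ lowers the first sum by $|v_i|/\tau$ and raises the square root by at most that amount. We may thus assume that $\bar\rho_i=\rho_i$ on $I$. Let $\ell_2$ and $\ell_1$ be the sums of the logarithms of the factors in (3) over $I$ and over $m\setminus I$, respectively.

Put $y_i=(R_i+v_iW)/\varsigma$. Under $P_\mu$ and given $(R,W)$, the variable $B_i/\varsigma$ is $N(y_i,1)$ conditioned on $(0,\infty)$. By Fatou's lemma, $E_\mu\chi(y_i)/\varsigma\le\rho_i$. Hence

$$
E_\mu H=E_\mu|\ell_2'(W)|\le\sum_{i\in I}\rho_i|v_i|\le\Lambda .
$$

By (6), Lemma A.1 and $\tau/\sqrt\kappa\le\varsigma\le\tau$,

$$
\frac{E_\mu[-\chi'(y_i)]}{\varsigma^2}\le\frac{C}{\varsigma^2}E_\mu e^{-B_i/\varsigma}\le\frac{C\sqrt\kappa}{\tau}\Big(2\sqrt\kappa\,\bar\rho_i+4\phi\big(1/(2\tau)\big)\Big).
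$$

For $\rho_i>1/\tau$, the last step uses only $e^{-B_i/\varsigma}\le1$. Multiply by $v_i^2$ and sum over $i\in m\setminus I$. Since $\|v\|^2\le\kappa$ and $\phi(1/(2\tau))/\tau^2$ is bounded, (8) follows.

With $\bar f=\sup f_\theta$, Lemma A.3 and Jensen's inequality now give

$$
E_\mu\bar f\le C\kappa(1+\Lambda). \tag{9}
$$

*Parts (i) and (ii).* The variable $u=\min\{F_\theta(W),1-F_\theta(W)\}$ is uniform on $(0,1/2)$ and independent of $R$. The density $f_\theta$ has mass at least $u/2$ to the right of $W+u/(2\bar f)$. For $t>0$, therefore,

$$
\frac{1-F_{\theta+t}(W)}{F_{\theta+t}(W)}\ge\frac u2\exp\Big(\frac{tu}{2\bar f}\Big).
$$

The right-hand side equals $2/\alpha$ at $t=(2\bar f/u)\log(4/(\alpha u))$, so $U\le\theta+t$ for this $t$. In the same way, $L\ge\theta-t$. Thus

$$
U-L\le\frac{4\bar f}u\log\frac4{\alpha u}. \tag{10}
$$

Part (i) follows from (9), (10) and Markov's inequality. For (ii), integrate (10) over $\{u\ge\tau/2\}$. On the complement, which has probability $\tau$, use Proposition 1.

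*Part (iii).* By (8) and Lemma A.3, there is an $R$-measurable $\theta'$ with

$$
\sup_x|F_\theta(\theta'+x)-\Phi(x)|\to0
$$

in probability. The mean of $f_\theta$ is within one of its median, and its centered moment generating function is at most $e^{t^2/2}$. The exponential moments about $\theta'$ are therefore uniformly bounded with probability tending to one. Hence the convergence survives exponential tilting:

$$
\sup_x|F_{\theta+t}(\theta'+x)-\Phi(x-t)|\to0
$$

in probability for each $t$. By monotonicity, this holds locally uniformly in $t$. As $W-\theta'$ is tight, the two endpoints equal $\theta+W-\theta'\mp z+o_P(1)$. ∎

## Appendix D Proof of Theorem 3

It suffices to treat $L'$. The claim for $U'$ follows on replacing $\eta$ by $-\eta$. The claim about the length then follows from (4) and from coverage at $\mu$. We write $\|P-Q\|=\sup_A|P(A)-Q(A)|$.

**Step 1: The constant term.** For $\nu=\mu-\epsilon\eta$, the likelihood ratio $dP_\nu/dP_\mu$ is proportional to $e^{-\epsilon W}$. Since $\mathcal E$ is convex in $(Y,\omega)$, the variance of $W$ is at most one under every $P_\nu$. The Kullback–Leibler divergence is thus at most $\epsilon^2/2$, and Pinsker's inequality gives $\|P_\nu-P_\mu\|\le\epsilon/2$. Coverage at $\nu$ yields

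$$
P_\mu(L'\le\theta-\epsilon)\ge1-\alpha-\epsilon .
$$

Assume from now on that $\Lambda_+>0$, and put $x=\epsilon^2\Lambda_+/(2^{10}\kappa)$. We will show that

$$
P_\mu\Big(L'\le\theta-\frac{\epsilon^2x}{4\sqrt\kappa}\Big)\ge1-\alpha-\epsilon . \tag{11}
$$

The larger of the two shifts is at least $c(1+\Lambda_+)$, so this will prove the theorem. Below, $i$ ranges over the indices with $v_i>0$.

**Step 2: Moving one coordinate.** Let $a_i=\tilde XG^{-1}e_i$. Then $a_i'\eta=v_i$, and $a_i'Y^*$ differs from $B_i$ by a constant. Under $P_\nu$, the vector $D$ with entries $D_i=a_i'(\tau^2(Y-\nu)-\omega)$ is independent of $B$. It is centered Gaussian, and its covariance is the corresponding block of $\tau^2(1+\tau^2)G^{-1}$. Also, $(1+\tau^2)a_i'Y$ differs from $B_i+D_i$ by a constant.

For $t>0$, replacing $\nu$ by $\nu'=\nu-(1+\tau^2)ta_i$ lowers the target by at least $tv_i$, and

$$
\frac{dP_{\nu'}}{dP_\nu}=\frac{e^{-tB_i}}{E_\nu e^{-tB_i}}\,Z_i,\qquad Z_i=\frac{e^{-tD_i}}{E_\nu e^{-tD_i}},\qquad E_\nu Z_i^2\le e^{2\kappa\tau^2t^2}. \tag{12}
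$$

Suppose that $\bar\rho_iv_i>x$ for some $i$. Take $\nu=\mu$ and $t=\epsilon^2\bar\rho_i/(4\sqrt\kappa)$. By Lemma A.1, the second moment of the likelihood ratio is at most

$$
(1+t/\rho_i)^2e^{2\kappa\tau^2t^2}\le e^{\epsilon^2}\le1+2\epsilon^2 .
$$

So $\|P_{\nu'}-P_\mu\|\le\epsilon$, and coverage at $\nu'$ gives (11).

**Step 3: A random walk on the parameter space.** Suppose now that $\bar\rho_iv_i\le x$ for all $i$. Put

$$
t_i=\min\{x/v_i,1/\tau\},\qquad \gamma_i=t_iv_i/x\in(0,1],\qquad T_i=e^{-t_iB_i/\sqrt\kappa},
$$

and

$$
S(\nu)=\sum_i\gamma_iE_\nu T_i,\qquad M(\nu)=\sum_i\gamma_i^2E_\nu T_i,\qquad M_0=M(\mu).
$$

Since $\bar\rho_i\le t_i$, Lemma A.1 gives $E_\mu T_i\ge\bar\rho_i/(2t_i)$. Let $I=\{i:v_i\ge\tau x\}$. Using $y\ge\sqrt y-1/4$, we obtain

$$
2M_0\ge\sum_{i\in I}\frac{\bar\rho_iv_i}x+\sum_{i\notin I}\frac{\bar\rho_iv_i^2}{\tau x^2}\ge\frac{\Lambda_+}x-\frac14 .
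$$

For $\tau=0$, the second sum is empty. Thus $M_0\ge2^8\kappa/\epsilon^2$, and $\delta:=4\sqrt{\kappa/M_0}\le\epsilon/4$.

Start a random walk at $\mu$. At a state $\nu$, choose $i$ with probability $\gamma_iE_\nu T_i/S(\nu)$, and move to

$$
\nu-(1+\tau^2)t_ia_i/\sqrt\kappa .
$$

Call $\gamma_i$ the progress of this step. The step lowers the target by at least $\gamma_ix/\sqrt\kappa$, and its expected progress is $M(\nu)/S(\nu)$.

Stop as soon as the total progress is at least one, or the current state satisfies $M(\nu)<M_0/2$. The number of steps is bounded, and the total progress is at most two. All states lie in $\mu+\operatorname{span}(X_m)$.

Let $Q_\nu$ be the average of $P_{\nu'}$ over one step from $\nu$. Apply (12) with $t=t_i/\sqrt\kappa$. It gives

$$
\frac{dQ_\nu}{dP_\nu}=\frac1{S(\nu)}\sum_i\gamma_iT_iZ_i,\qquad E_\nu Z_i^2\le e^2 .
$$

Apply Lemma A.2 first to $D$, given $B$, and then to $B$. Since $T_i\le1$,

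$$
\operatorname{Var}_\nu\Big(\sum_i\gamma_iT_iZ_i\Big)\le\kappa\sum_i\gamma_i^2\,E_\nu T_i^2\,E_\nu Z_i^2\le e^2\kappa M(\nu).
$$

At any state where the walk has not stopped, it follows that

$$
\|Q_\nu-P_\nu\|\le\frac{e\sqrt{\kappa M(\nu)}}{2S(\nu)}\le\frac\delta2\cdot\frac{M(\nu)}{S(\nu)} .
$$

Each step therefore costs, in total variation, at most $\delta/2$ times its expected progress. Let $\nu_*$ be the final state and $Q$ the average of $P_{\nu_*}$. Summing over the steps gives

$$
\|Q-P_\mu\|\le\delta . \tag{13}
$$

**Step 4: The walk rarely stops early.** Let $q$ be the probability that $M(\nu_*)<M_0/2$. The statistic $T=\sum_i\gamma_i^2T_i$ does not depend on $\nu$. Under $P_\nu$, it has mean $M(\nu)$ and, by Lemma A.2, variance at most $\kappa M(\nu)$. Chebyshev's inequality gives

$$
P_\mu(T<3M_0/4)\le\delta^2,\qquad P_\nu(T\ge3M_0/4)\le\delta^2/2\quad\text{if }M(\nu)<M_0/2 .
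$$

By (13),

$$
q-\delta^2/2\le Q(T<3M_0/4)\le\delta^2+\delta ,
$$

so $q\le3\delta$.

With probability at least $1-q$, the total progress is at least one, and then $\eta'\nu_*\le\theta-x/\sqrt\kappa$. Coverage at each possible $\nu_*$ gives $Q(L'\le\theta-x/\sqrt\kappa)\ge1-\alpha-q$. By (13), the same event has $P_\mu$-probability at least $1-\alpha-4\delta\ge1-\alpha-\epsilon$. This proves (11). ∎

## Appendix E Proof of Corollary 4

By (4) and the definition of $\rho_i$,

$$
\tau\Lambda^2\le E_\mu\Big[\sum_{i\in m}v_i^2\,\tilde x_i'(Y-\mu)\Big]\le\kappa\,E_\mu\Big[\max_{j\le p}\frac{|x_j'(Y-\mu)|}{\|x_j\|}\Big].
$$

Averaging over $(\hat m,\hat s)$ gives $\mathbb E[\Lambda^21_{\mathcal K}]\le\kappa_0\sqrt{2\log 2p}/\tau$. The upper bound now follows from Theorem 2(i) and Markov's inequality.

For the lower bound, take $X=I_p$, $\mu=0$, $\lambda=\sqrt{\log p}$ and $v_i=|m|^{-1/2}$. Then $\kappa=1$, and $|\hat m|\ge p^{1/3}$ with probability tending to one. With $\sigma_*^2=1+\tau^2$, we have $\rho_i=\chi(-\lambda/\sigma_*)/\sigma_*\ge\lambda/2$. In the stated range of $\tau$, also $\bar\rho_i\ge\lambda/2$. One of the sets $I$ and $m\setminus I$ contains half of the indices. Hence, for $|m|\ge p^{1/3}$,

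$$
\Lambda\ge\tfrac14\min\big\{\lambda\sqrt{|m|},\sqrt{\lambda/\tau}\big\}=\tfrac14\sqrt{\lambda/\tau}.
$$

Now apply Theorem 3. ∎

## Appendix F Proof of Theorem 5

Constants may depend on $\lambda$, and "w.h.p." means with probability tending to one. The singular values of $X$ lie in $[1/4,2]$ w.h.p. (Davidson and Szarek, 2001). On this event, the column norms lie in the same range, and $\kappa$ is bounded for all models.

**Step 1: Removing the first regressor.** Let $\Pi$ be the projection onto $x_1^\perp$, and put

$$
V=\Pi X_{-1},\qquad g=X_{-1}'x_1/\|x_1\|^2,\qquad \varepsilon=Y^*-\mu,\qquad \tilde\varepsilon=\Pi\varepsilon+\lambda V(V'V)^{-1}g .
$$

Given $x_1$, the vector $g$ is $N(0,I/(n\|x_1\|^2))$ and independent of $V$. The singular values of $V$ also lie in $[1/4,2]$ w.h.p.

In the Lasso objective, replace the absolute value of the first coefficient by that coefficient itself. Using $X_{-1}=V+x_1g'$, the minimizer $(b_1,b)$ is found as follows: $b$ is the Lasso estimator for the response $V\beta_{-1}+\tilde\varepsilon$ and the design $V$, and

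$$
b_1=\beta_1+(x_1'\varepsilon-\lambda)/\|x_1\|^2-g'(b-\beta_{-1}). \tag{14}
$$

If $b_1>0$, then $(b_1,b)=\hat\beta$.

Let $\mathbb P_0$ be the law of $(X,Y^*)$ obtained by shifting $\tilde\varepsilon$ to have mean zero given $X$. This Gaussian shift has norm at most $4\lambda\|g\|=O_P(1)$, so $\mathbb P$ is contiguous to $\mathbb P_0$. All $O_P$ and w.h.p. statements under $\mathbb P_0$ thus carry over to $\mathbb P$. Under $\mathbb P_0$, the vector $g$ is independent of $(V,\tilde\varepsilon)$ given $x_1$, and hence also of $b$. We work under $\mathbb P_0$ in the rest of this step and in Step 2.

The optimality conditions give $b-\beta_{-1}=(V'V)^{-1}(V'\tilde\varepsilon-\lambda k)$ with $\|k\|_\infty\le1$. Hence $\|b-\beta_{-1}\|^2\le Cp$ w.h.p. By (14), $b_1=\beta_1+O_P(1)\to\infty$. Thus, w.h.p., $\hat s_1=1$ and $\hat m=\{1\}\cup m'$, where $m'$ is the support of $b$.

Put $u=(V_{m'}'V_{m'})^{-1}g_{m'}$ and $\eta_0=x_1/\|x_1\|^2-V_{m'}u$. Then $x_1'\eta_0=1$ and $X_{m'}'\eta_0=0$. So $\beta_1^{\hat m}=\eta_0'\mu$ and $\eta=\eta_0/\|\eta_0\|$, where $\|\eta_0\|\in[1/2,4]$ w.h.p. Moreover,

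$$
v_i=-s_i\|x_i\|u_i/\|\eta_0\|,\qquad i\in m' .
$$

Given $(x_1,V,\tilde\varepsilon)$, the vector $u$ is centered Gaussian, and the eigenvalues of its covariance are of exact order $1/n$. Therefore

$$
\sum_{i\in m'}v_i^2=O_P(p/n),\qquad \sum_{i\in m'}v_i^4=O_P(p/n^2),\qquad \max_{i\in m'}|v_i|\le C\sqrt{\frac{\log p}n}\ \text{ w.h.p.} \tag{15}
$$

The same independence shows that the following two quantities are $O_P(1)$:

$$
\beta_1^{\hat m}-\beta_1=(g'-u'V_{m'}'V)(\beta_{-1}-b),\qquad \eta_0'\varepsilon=\frac{x_1'\varepsilon}{\|x_1\|^2}-u'V_{m'}'\tilde\varepsilon+\lambda u'g_{m'} . \tag{16}
$$

**Step 2: Many selected coefficients are small.** Write $y=V\beta_{-1}+\tilde\varepsilon$, and fix an index set $A$. If $b_A=0$, then $V_A'y$ lies in a cube of side $2\lambda$ whose center is a function of $V$ and $V_{A^c}'y$. Given these and $x_1$, the covariance of $V_A'y$ is at least $I/16$. Hence $b_A=0$ has probability at most $(2\Phi(4\lambda)-1)^{|A|}$.

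A union bound now shows that, for a small $c_1>0$, at least $2c_1p$ of the indices with $|\beta_i|\le1$ have $b_i\neq0$ w.h.p. Since $\|b-\beta_{-1}\|^2\le Cp$, there is a constant $K$ such that $J=\{i:0<|b_i|\le K\}$ has at least $c_1p$ elements w.h.p.

For a small $c_2>0$ and each sign, the event $\mp s_iu_i\ge c_2/\sqrt n$ has conditional probability at least $1/3$. By Lemma A.2, it occurs for at least a quarter of the $i\in J$ w.h.p. Put $J_\pm=\{i\in m':\pm v_i\ge c_3/\sqrt n\}$ for a small $c_3>0$. Then, w.h.p.,

$$
N_\pm:=\#\{i\in J_\pm:B_i\le2K\}\ge c_1p/4 .
$$

**Step 3: Proof of (i).** We return to $\mathbb P$. The sets $J_\pm$ are determined by $(X,\hat m,\hat s)$. By Lemma A.2, $N_\pm=E_\mu N_\pm+O_P(\sqrt p)$. By Lemma A.1,

$$
P_\mu(B_i\le2K)\le e^{2Kt}\big(2\rho_i+4\phi(t/2)\big)/t .
$$

For a large fixed $t$, this implies $P_\mu(B_i\le2K)\le C\min\{\rho_i,1\}+c_1/8$. Hence, for some $c_4>0$ and w.h.p.,

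$$
\sum_{i\in J_\pm}\min\{\rho_i,1\}\ge c_4p . \tag{17}
$$

For any $I$, at least half of this sum comes from $I$ or from its complement. As $\bar\rho_i\ge\min\{\rho_i,1\}$, we obtain $\Lambda_\pm\ge c\,r_n$.

For the upper bound, Jensen's inequality gives $\mathbb E\sum_{i\in\hat m}\rho_i^2\le p$. By (15) and the Cauchy–Schwarz inequality,

$$
\sum_{i\in m'}\rho_i|v_i|=O_P(p/\sqrt n),\qquad \sum_{i\in m'}\rho_iv_i^2=O_P(p/n).
$$

Finally, $\operatorname{sign}(\hat\beta_1)\to1$ in probability, so

$$
\mathbb E\big[\rho_11\{1\in\hat m\}\big]=\mathbb E\big[\operatorname{sign}(\hat\beta_1)\,x_1'(Y-\mu)/\|x_1\|\big]\to0 .
$$

Taking $I=\hat m$ or $I=\{1\}$ in (1) proves (i).

**Step 4: Proof of (ii).** For $0<y\le p$, count the $i\in J_\pm$ with $B_i\le y/p$. By Lemma A.1 and (17), this count has conditional mean at least $c_4y/2$. By Lemma A.2, its conditional variance is at most $\kappa$ times its mean. It is therefore zero with conditional probability at most $C/y$, and so

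$$
\min_{i\in J_\pm}B_i/|v_i|=O_P(\sqrt n/p). \tag{18}
$$

In particular, the interval $\{t:B+tv>0\}$ has length $\Delta=O_P(\sqrt n/p)$.

The interval of Kivaranovic and Leeb (2024) uses the law of $W$ given that $\eta'Y^*$ lies in a certain interval of length $\Delta$. Given $\eta'Y^*=t$, the law of $W$ is

$$
N\Big(\frac{t+\tau^2\theta}{1+\tau^2},\ \frac{\tau^2}{1+\tau^2}\Big).
$$

Inverting this law at the observed $t$ gives the data splitting interval. Changing $t$ by $\Delta$ moves its endpoints by $\Delta/\tau^2$. The c.d.f. that is actually used is a mixture over $t$, so it lies between the c.d.f.s for the two extreme values of $t$. The two lengths thus differ by at most $2\Delta/\tau^2=o_P(1/\tau)$.

**Step 5: Proof of (iii).** Let $\tau=0$. Suppose that the Lasso selects the same model at $Y+t\eta$ as at $Y$, with the signs changed on a non-empty set $\mathcal F$. Written in terms of $\tilde X$, its coefficients at $Y+t\eta$ are

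$$
B^\dagger=B+tv+2\lambda G^{-1}\sum_{i\in\mathcal F}e_i/\|x_i\| ,
$$

and they are negative exactly on $\mathcal F$. Since $v$ is a multiple of $G^{-1}e_1$, we can write

$$
B^\dagger=B+t^\dagger v+2\lambda G^{-1}d,\qquad d=\sum_{i\in\mathcal F\setminus\{1\}}e_i/\|x_i\|,\qquad |t^\dagger-t|\le C .
$$

If $\mathcal F=\{1\}$, then $t^\dagger<-B_1/v_1$, and this bound tends to $-\infty$. Positivity on $J_+$ and (18) require $t^\dagger>-o_P(1)$. So w.h.p. this case does not occur.

Otherwise $d\neq0$, and

$$
0>d'(B^\dagger-B)=t^\dagger d'v+2\lambda d'G^{-1}d .
$$

Here $d'G^{-1}d\ge c|\mathcal F\setminus\{1\}|$ and $|d'v|\le C|\mathcal F\setminus\{1\}|\max_{i\in m'}|v_i|$. By (15), $|t|\ge D_n:=c\sqrt{n/\log p}$ w.h.p., for a suitably small $c$.

The truncation set for the model alone thus consists of an interval of length $\Delta$ containing $W$, and of points at distance at least $D_n$ from $W$. By (9) and part (i), $1/\Delta\le\bar f=O_P(\sqrt n)$. By (16), $W-\theta=O_P(1)$.

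We may assume that $h_n\to\infty$. Uniformly over $|\vartheta-\theta|\le h_n$, the $N(\vartheta,1)$-mass of the distant part is at most $2e^{-D_n^2/8}$ w.h.p., while the mass of the nearby interval is at least $\Delta\,\phi(3h_n)$. The ratio tends to zero in probability, because $h_n=o(D_n)$ and $D_n^2/\log n\to\infty$. On the nearby interval, the normal density is constant up to a factor $e^{3h_n\Delta}=1+o_P(1)$.

Hence the truncated normal c.d.f. at $W$ varies by $o_P(1)$ as $\vartheta$ ranges over $[\theta-h_n,\theta+h_n]$. At $\vartheta=\theta$, it is uniformly distributed (Lee et al., 2016). It therefore lies in $[\alpha/2,1-\alpha/2]$ for all these $\vartheta$ with probability tending to $1-\alpha$. ∎
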